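\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Ri}{{\bf R}}
\newcommand{\Ni}{{\bf N}}
\newcommand{\cl}{{\cal L}}
\newcommand{\ca}{{\cal A}}
\newcommand{\ch}{{\cal H}}
\DeclareMathOperator{\RRe}{Re}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1}\hspace{5pt}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sectorial forms with moving domains}\\[6mm]
{\bf Abstract}
\end{center}

\begin{quote}
Arendt and ter Elst attach a semigroup to every pair $(a,j)$, where $a$ is a
sectorial form, closable or not, and $j$ maps its domain into a Hilbert space.
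We let both $a$ and $j$ depend on time. If $a$ is measurable and $j$ has half a
derivative in a square function sense, then the pair generates a unique
evolution family. A modulus of continuity $\omega$ for $j$ suffices if and only
if $\int_0 \omega(h)^2h^{-2}\,dh<\infty$. The same condition gives a generation
theorem for autonomous forms which are not sectorial. Applications include
moving mixed boundary conditions and degenerate operators.
\end{quote}

\section{Introduction}

Let $V$ and $H$ be Hilbert spaces and let $j\in\cl(V,H)$ have dense range. Let $a$
be a continuous sesquilinear form on $V$ such that
$\RRe a(v)+\kappa\|jv\|^2\ge\mu\|v\|^2$ for some $\kappa\ge0$ and $\mu>0$, where
$a(v)=a(v,v)$. Such a form is called {\bf $j$-elliptic}. Arendt and ter Elst
\cite{AE} define an operator $A$ in $H$ by declaring that $Ax=f$ if some $w\in V$
satisfies $jw=x$ and $a(w,v)=(f,jv)$ for all $v\in V$. They prove that $-A$
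generates a holomorphic semigroup. Because $j$ may have a kernel, their theorem
applies, after a completion, to every densely defined sectorial form.
We extend it in two ways. The pair $(a,j)$ may depend on time, and the form need
not be sectorial. One regularity condition governs both extensions, and it is
optimal among conditions on a modulus of continuity.

Fix $T>0$ and a norm continuous map $j\colon[0,T]\to\cl(V,H)$. Let $P_t$ be the
orthogonal projection onto $H_t=\overline{j_t(V)}$. Let $(a_t)$ be forms on $V$ such
that $t\mapsto a_t(w,v)$ is measurable and
\begin{equation}\label{ell}
|a_t(w,v)|\le M\|w\|\,\|v\|,\qquad \RRe a_t(v)+\kappa\|j_tv\|^2\ge\mu\|v\|^2
\end{equation}
for all $w,v,t$. Both the form domain $j_t(V)$ and the kernel of $j_t$ may move.
Write $w_{[r,t]}$ for the mean of a function $w$ over the interval between $r$ and
$t$. Our hypothesis is that there exists a $K$ such that
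\begin{equation}\tag{H}\label{H}
\int_0^T\!\!\int_0^T\frac{\|(j_t-j_r)\,w_{[r,t]}\|^2}{|t-r|^2}\,dr\,dt
\le K^2\int_0^T\|w(t)\|^2\,dt
\end{equation}
for all $w\in L_2(0,T;V)$.
A {\bf modulus} is a continuous, non-decreasing, concave function $\omega$ on $[0,T]$
with $\omega(0)=0$, and $j$ has modulus $\omega$ if $\|j_t-j_r\|\le\omega(|t-r|)$.
Since averaging is contractive on $L_2$, Condition~\eqref{H} holds if $j$ has a
modulus with
\begin{equation}\tag{D}\label{D}
\int_0^T\frac{\omega(h)^2}{h^2}\,dh<\infty .
\end{equation}
In particular H\"older continuity of any order above $\frac12$ suffices.

If \eqref{H} or \eqref{D} holds, then $jv\in H^{1/2}(0,T;H)$ for all $v\in V$.
For $u,g\in H^{1/2}(s,T;H)$, with $g$ compactly supported in $(s,T)$, denote by
$\langle u',g\rangle$ the continuous extension of $\int(u',g)\,dt$.
We call $u\in H^{1/2}(s,T;H)$ a {\bf solution} on $[s,T]$ if there exists a
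$w\in L_2(s,T;V)$ such that $u(t)=j_tw(t)$ a.e.\ and
\begin{equation}\label{sol}
\langle u',\varphi\,jv\rangle+\int_s^T\varphi(t)\,a_t(w(t),v)\,dt=0
\end{equation}
for all $v\in V$ and all real $\varphi\in C_c^\infty(s,T)$.

\begin{thm}[Moving domains]\label{t1}
Assume \eqref{ell} and \eqref{H}. Then every solution is continuous on $[s,T]$,
satisfies $u(t)\in H_t$ for all $t$, and
\begin{equation}\label{energy}
\|u(t)\|^2+2\int_s^t\RRe a_r(w(r))\,dr=\|u(s)\|^2 .
\end{equation}
For all $s\in[0,T)$ and $x\in H$ there is exactly one solution with $u(s)=P_sx$.
Set $U(t,s)x=u(t)$ and $U(T,T)=P_T$. Then $\|U(t,s)\|\le e^{\kappa(t-s)}$ and
$U(t,r)U(r,s)=U(t,s)$ for $s\le r\le t$. If every $j_t$ has dense range, then $U$ is
a strongly continuous evolution family on $H$.
\end{thm}

The version for forms which are neither closed nor closable is
Theorem~\ref{t4}. For constant data it gives the semigroup of \cite{AE}.

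For the second extension let $a$ and $j$ be independent of time, as in the first
paragraph. Let $L$ be a self-adjoint operator in $H$, with no assumption on its
sign, and set $l(x,y)=(\sgn(L)|L|^{1/2}x,|L|^{1/2}y)$. Define
\[
X=\{w\in V: jw\in D(|L|^{1/2})\},\qquad c(w,v)=a(w,v)+i\,l(jw,jv)\quad(w,v\in X).
\]
The numerical range of $c$ need not lie in any sector.

\begin{thm}[Non-sectorial forms]\label{t2}
Suppose there are a self-adjoint operator $\Lambda$ in $V$ and a modulus $\omega$
satisfying \eqref{D} such that
\begin{equation}\label{inter}
\|e^{itL}j-je^{it\Lambda}\|\le\omega(|t|)\qquad(|t|\le T).
\end{equation}
Then there exists an operator $A$ in $H$ such that $Ax=f$ if and only if some
$w\in X$ satisfies $jw=x$ and $c(w,v)=(f,jv)$ for all $v\in X$. Moreover,
$\kappa I+A$ is $m$-accretive, so $-A$ generates a $C_0$-semigroup.
\end{thm}

The choice $L=\Lambda=0$ gives the operator of \cite{AE}.
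Condition~\eqref{D} cannot be weakened in either theorem.

\begin{thm}[Optimality]\label{t3}
For a modulus $\omega$ the following are equivalent.
\begin{itemize}
\item[\rm(i)] Condition \eqref{D} holds.
\item[\rm(ii)] Whenever \eqref{ell} holds and $j$ has modulus $\omega$ and dense ranges,
every $x\in H$ is the value at $0$ of a continuous solution on $[0,T]$.
\item[\rm(iii)] Whenever \eqref{ell} holds with $\kappa=0$ and smooth maps $j^n$ with
modulus $\omega$ converge uniformly to a constant $j$, all with dense ranges, the
associated families satisfy $U^n(t,0)\to U(t,0)$ strongly for all $t$.
\item[\rm(iv)] The conclusion of Theorem~\ref{t2} holds for all data satisfying
\eqref{inter}.
\end{itemize}
\end{thm}

Statement~(iii) involves smooth data only. So the failure beyond \eqref{D} is not
an effect of our notion of solution. We do not claim that \eqref{H} is necessary
for an individual pair $(a,j)$.

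The method of \cite{AE} has been extended to compactly elliptic forms
\cite{AEKS}, to accretive forms on a Hilbert space \cite{ESV} and to convex
functionals \cite{CHK}, always for autonomous problems. For constant injective $j$,
Theorem~\ref{t1} is the theorem of Lions \cite{Lio}. The variational theories of
implicit equations (Showalter \cite{Sho}, Chapter~III) and of evolving spaces
(Alphonse, Elliott and Stinner \cite{AES}) require a full time derivative of the
maps which play the role of $j$. Other approaches to variable domains impose
conditions on resolvents (Kato and Tanabe \cite{KT}, Acquistapace and Terreni
\cite{AT}) or one-sided conditions (Savar\'e \cite{Sav}). We do not claim to
contain these, but Subsection~\ref{sres} derives a scale invariant resolvent
condition from \eqref{H}. As for Theorem~\ref{t2}, the theory of generalized
Dirichlet forms \cite{Sta} assumes that the perturbing semigroup restricts to the
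form domain, which corresponds to $\omega=0$. The paper \cite{ESV} characterizes
$m$-accretivity by an abstract range condition. To our knowledge the threshold
\eqref{D} is new in both problems.

Several ideas in the proofs are borrowed. Testing with the Hilbert transform goes
back to Kaplan \cite{Kap}. Lemma~\ref{lcomm} is an operator-valued relative of
Murray's commutator estimate \cite{Mur}. Half-order conditions in time occur for
layer potentials on moving domains \cite{LM}, and for maximal regularity with a
fixed form domain \cite{DZ}, \cite{AuE}. The mechanism of the counterexample is
the area anomaly known from rough paths \cite{Lyo}.

Section~\ref{s2} contains the estimates. Theorems~\ref{t1} and \ref{t2} are proved in
Section~\ref{s3}, the incomplete case is treated in Section~\ref{s4}, and
Theorem~\ref{t3} is proved in Section~\ref{s5}. Section~\ref{s6} gives applications.
All spaces are complex. The symbol $\lesssim$ hides an absolute constant, and
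$w_I$ is the mean of $w$ over an interval $I$.

\section{Half a derivative in time}\label{s2}

Until Corollary~\ref{cint}, let $j\colon\Ri\to\cl(V,H)$ be continuous, with
$\|j_t\|\le K$ and with \eqref{H} valid on $\Ri$. Put
\[
[u]^2=\int|\tau|\,\|\hat u(\tau)\|^2\,d\tau
=\frac1{2\pi}\iint\frac{\|u(t)-u(r)\|^2}{|t-r|^2}\,dr\,dt .
\]
Then $|\langle u',g\rangle|\le[u][g]$. Taking $w={\bf 1}_Iv$ in \eqref{H} gives the
first of the estimates
\begin{equation}\label{hold}
\int_I\int_I\frac{\|(j_t-j_r)v\|^2}{|t-r|^2}\,dr\,dt\le K^2|I|\,\|v\|^2,
\qquad \|j_t-j_r\|\lesssim K|t-r|^{1/2}.
\end{equation}
The second follows from the first by Campanato's characterization of H\"older
continuity through mean oscillations \cite{Cam}.

Set $M_hw(t)=w_{[t-h,t]}$. This is the Fourier multiplier with symbol $\beta(h\tau)$,
where $\beta(\sigma)=\int_0^1e^{-i\sigma y}\,dy$. By Plancherel's theorem,
$\int\|z-M_hz\|_2^2\,h^{-2}\,dh\lesssim[z]^2$. Since
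\[
j_tz(t)-j_rz(r)=(j_t-j_r)z_{[r,t]}+j_t(z(t)-z_{[r,t]})-j_r(z(r)-z_{[r,t]}),
\]
multiplication by $j$ is bounded from $H^{1/2}(\Ri;V)$ into $H^{1/2}(\Ri;H)$.

Fix an even $m\in C_c^\infty(-2,2)$ with $0\le m\le1$ and $m=1$ on $[-1,1]$. Let $S_k$
and $\ch$ be the Fourier multipliers with symbols $m(2^{-k}\tau)$ and $i\sgn\tau$.
If $g_0,g_1,\ldots\in L_2$ and $g_k$ has spectrum in $[-2^{k+4},2^{k+4}]$, then the
Cauchy--Schwarz inequality, applied to $\sum\hat g_k(\tau)$, gives
\begin{equation}\label{sum}
\Big\|\sum_kg_k\Big\|_{H^{1/2}}^2\lesssim\sum_k2^k\|g_k\|_2^2 .
\end{equation}

\begin{lemma}\label{lcomm}
For all $w\in L_2(\Ri;V)$ and $n\ge1$ one has
\[
\|\ch(jw)-j\ch w\|_{H^{1/2}}+\|S_n(jw)-jS_nw\|_{H^{1/2}}\lesssim K\|w\|_2 .
\]
\end{lemma}

\begin{proof}
Let $d_0=S_0j$ and $d_k=(S_k-S_{k-1})j$ for $k\ge1$. Then $d_k$ has spectrum in
$[-2^{k+1},2^{k+1}]$. There is a Schwartz function $\psi$ with integral zero such
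that, with $\psi_k=2^k\psi(2^k\cdot)$,
\begin{equation}\label{dk}
d_k(t)=\int\psi_k(h)(j_{t-h}-j_t)\,dh\quad(k\ge1),\qquad
\sum_{k\ge1}2^k|\psi_k(h)|\lesssim h^{-2}.
\end{equation}
By \eqref{hold} one has $\|d_k(t)\|\lesssim K2^{-k/2}$, and $j=\sum d_k$ uniformly.

\step1 We prove that
\begin{equation}\label{para}
\sum_{k\ge0}2^k\|d_kS_{k+2}w\|_2^2\lesssim K^2\|w\|_2^2 .
\end{equation}
The term $k=0$ is clear. For $k\ge1$ write $S_{k+2}=M_h+(S_{k+2}-M_h)$ under the
integral in \eqref{dk}, and use \eqref{hold} for the second part. This gives
\begin{align*}
2^k\|d_kS_{k+2}w\|_2^2\lesssim{}&\int2^k|\psi_k(h)|\,\|(j_{\cdot-h}-j)M_hw\|_2^2\,dh\\
&+K^2\int|y\,\psi(y)|\,\|(S_{k+2}-M_{2^{-k}y})w\|_2^2\,dy .
\end{align*}
The sum of the first terms is $\lesssim K^2\|w\|_2^2$ by \eqref{dk} and \eqref{H}.
For the second terms put $\xi=2^{-k}\tau$. The symbol $m(\xi/4)-\beta(y\xi)$ is bounded.
It is $O(|y\xi|)$ if $|\xi|\le4$ and $O(|y\xi|^{-1})$ if $|\xi|\ge8$. So its squares
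sum over $k$ to $O(1+|\log|y||)$, uniformly in $\tau$. Plancherel's theorem gives
\eqref{para}.

\step2 The function $(I-S_{k+2})w$ has spectrum in $\{|\tau|\ge2^{k+2}\}$, and
multiplication by $d_k$ does not change the sign of these frequencies. Hence
\[
\ch(d_kw)-d_k\ch w=\ch(d_kS_{k+2}w)-d_kS_{k+2}\ch w .
\]
Now apply \eqref{sum}, and \eqref{para} for $w$ and for $\ch w$.

\step3 If $k\ge n$, then similarly
$S_n(d_kw)-d_kS_nw=S_n(d_kS_{k+2}w)-d_kS_{k+2}S_nw$, and these terms are summed in the
same way. The remaining part $B=\sum_{k<n}d_k=S_{n-1}j$ has Lipschitz constant
$\lesssim K2^{n/2}$ by \eqref{hold}. Estimating the kernel of the commutator gives
$\|S_n(Bw)-BS_nw\|_2\lesssim K2^{-n/2}\|w\|_2$. This function has spectrum in
$[-2^{n+2},2^{n+2}]$, which completes the proof.
\end{proof}

The next proposition replaces the usual embedding of the space of variational
solutions into the continuous functions.

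\begin{prop}\label{pline}
Let $w,F\in L_2(\Ri;V)$. Suppose that $u=jw\in H^{1/2}(\Ri;H)$ and that
\begin{equation}\label{eqF}
\langle u',jz\rangle=\int(F,z)\,dt
\end{equation}
for all $z=\varphi v$ with $v\in V$ and real $\varphi\in C_c^\infty(\Ri)$. Then one has
the following.
\begin{itemize}
\item[\rm(a)] Equation \eqref{eqF} holds for all $z\in L_2(\Ri;V)$ with $jz\in H^{1/2}$.
\item[\rm(b)] $[u]^2\lesssim K^2\|w\|_2^2+\|F\|_2\|w\|_2$.
\item[\rm(c)] The function $u$ is continuous and $u(t)\in H_t$ for all $t$. Moreover,
$\|u\|^2$ is absolutely continuous with derivative $2\RRe(F,w)$.
\item[\rm(d)] $\|j_t^*(u(t)-u_I)\|\lesssim|I|^{1/2}(\|F\|_2+K[u])$ for every compact
interval $I$ and all $t\in I$.
\end{itemize}
\end{prop}

\begin{proof}
`(a)'. By density \eqref{eqF} holds for $z\in H^{1/2}(\Ri;V)$. If merely
$jz\in H^{1/2}$, then $(jS_nz)_n$ is bounded in $H^{1/2}$ by Lemma~\ref{lcomm}, and it
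tends to $jz$ in $L_2$. So it converges weakly in $H^{1/2}$, and \eqref{eqF} passes
to the limit.

`(b)'. By Lemma~\ref{lcomm} one has $j\ch w=\ch u-g$ with
$\|g\|_{H^{1/2}}\lesssim K\|w\|_2$. Taking $z=\ch w$ gives
\[
[u]^2=\langle u',\ch u\rangle=\int(F,\ch w)\,dt+\langle u',g\rangle
\le\|F\|_2\|w\|_2+[u][g],
\]
and (b) follows.

`(c)' and `(d)'. For real $\varphi\in C_c^\infty(\Ri)$ the identity
$2\RRe\langle u',\varphi u\rangle=-\int\varphi'\|u\|^2$ holds on $H^{1/2}$ by density.
Take $z=\varphi w$ in (a). It follows that $\|u\|^2$ is a.e.\ equal to an absolutely
continuous function $E$ with $E'=2\RRe(F,w)\in L_1$. In particular $E$ is bounded
and uniformly continuous.

Let $I$ have length $h$, let $t\in I$ and let $I'$ be a half of $I$. Let $\chi$ be the
compactly supported primitive of $|I'|^{-1}{\bf 1}_{I'}-h^{-1}{\bf 1}_I$. It is
supported in $I$, has Lipschitz constant $1/h$, and
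$|\chi|\le h^{-1}\dist(\cdot,\partial I)$. For $v\in V$ set $g=\chi\,(j-j_t)v$. Splitting
the double integral for $[g]^2$ into $I\times I$ and its complement, one obtains
$[g]\lesssim Kh^{1/2}\|v\|$ from \eqref{hold}. Moreover,
\[
(u_I-u_{I'},j_tv)=\langle u',\chi j_tv\rangle=\int\chi\,(F,v)-\langle u',g\rangle .
\]
Put $N=\|F\|_2+K[u]$. Let $I=I_0\supset I_1\supset\ldots$ be successive closed halves
containing $t$. Summing a geometric series gives
\begin{equation}\label{weak}
\|j_t^*(u_I-u_{I_n})\|\lesssim h^{1/2}N\qquad(n\ge1).
\end{equation}
Write $p=u_I$ and $q=u_{I_n}$. Then
\[
\|p-q\|^2=\|q\|^2-\|p\|^2+2\RRe(p-q,j_tw_I)+2\RRe(p-q,p-j_tw_I).
\]
Here $\|q\|^2\le\sup_IE$ and
\[
\|p\|^2\ge\inf_IE-\int_I\int_I\frac{\|u(r)-u(r')\|^2}{|r-r'|^2}\,dr\,dr' .
\]
Also $\|w_I\|\le h^{-1/2}\|w\|_{L_2(I)}$, and $\|p-j_tw_I\|\lesssim K\|w\|_{L_2(I)}$ by
\eqref{hold}. So by \eqref{weak} the two inner products are
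$\lesssim(N+K\sup E^{1/2})\|w\|_{L_2(I)}$.
Hence $\|p-q\|\le\delta(h)$, where $\delta(h)\to0$ as $h\downarrow0$ and $\delta$ does
not depend on $I$, $t$ or $n$.

It follows that $\|u(t)-u_I\|\le\delta(|I|)$ at every Lebesgue point $t\in I$. Thus
$u$ has a uniformly continuous representative. Now \eqref{weak} gives (d), and
$u(t)=\lim_nj_tw_{I_n}\in H_t$.
\end{proof}

We transfer this to a bounded interval by reflection.

\begin{cor}\label{cint}
Let $J$ be a compact interval of length $\ell>0$. Suppose $j\colon J\to\cl(V,H)$ is
continuous, is bounded by $K$ and satisfies \eqref{H} on $J$. Let
$w,F\in L_2(J;V)$. Suppose that $u=jw\in H^{1/2}(J;H)$ and that \eqref{eqF} holds for
all $z=\varphi v$ supported in the interior of $J$. Then {\rm(c)} holds on $J$,
Statement~{\rm(a)} holds for all $z$ supported in the interior of $J$, and
\begin{equation}\label{apriori}
\|u\|_{H^{1/2}(J)}+|I|^{-1/2}\|j_t^*(u(t)-u_I)\|\le C(\|w\|_2+\|F\|_2)
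\end{equation}
for all intervals $I\subset J$ and $t\in I$. The constant $C$ depends only on $K$ and
on positive lower and upper bounds for $\ell$.
\end{cor}

\begin{proof}
Extend $j$, $w$ and $u$ to $\Ri$ by repeated even reflection, and $F$ by odd
reflection. Then $u\in H^{1/2}_{\rm loc}$, and $\|j_t-j_r\|\lesssim K|t-r|^{1/2}$ on $\Ri$.

We verify \eqref{H} on $\Ri$ for an arbitrary $z\in L_2(\Ri;V)$. Pairs $(r,t)$ in the
same copy of $J$ are covered by the hypothesis. Pairs with $|t-r|>\ell$ contribute
$\lesssim K^2\ell^{-1}\|z\|_2^2$. Pairs with $|t-r|\le\ell$ which enclose a reflection
point $p$ contribute, by Hardy's inequality,
\[
\lesssim K^2\int_0^\ell\Big(\frac1h\int_{p-h}^{p+h}\|z\|\Big)^2dh
\lesssim K^2\|z\|^2_{L_2(p-\ell,p+\ell)} .
\]
Summing over $p$ gives \eqref{H}.

Equation \eqref{eqF} holds if $\varphi$ vanishes near the reflection points. Let
$\chi_\varepsilon=m((\cdot-p)/\varepsilon)$. Since $[\chi_\varepsilon]$ does not depend on
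$\varepsilon$ and $jv$ is bounded, $\chi_\varepsilon\varphi\,jv$ is bounded in $H^{1/2}$. It
tends to zero in $L_2$, hence weakly in $H^{1/2}$. So \eqref{eqF} holds for all
$\varphi\in C_c^\infty(\Ri)$. Finally, choose a real $\eta\in C_c^\infty(\Ri)$ equal to $1$
near $J$, and apply Proposition~\ref{pline} to $\eta w$ and $\eta F+\eta'j^*u$.
\end{proof}

\section{Generation in the complete case}\label{s3}

Assume \eqref{ell} and \eqref{H}. Define the bounded operator $\ca$ on $L_2(s,T;V)$ by
$\int(\ca w,z)\,dt=\int a_t(w(t),z(t))\,dt$. It commutes with multiplication by
indicator functions. A solution satisfies \eqref{eqF} with $F=-\ca w$. So by
Corollary~\ref{cint} it is continuous, $u(t)\in H_t$, and \eqref{energy} holds.

Multiplication of $u$ by $e^{-\kappa(t-s)}$ replaces $a_t$ by
$a_t+\kappa(j_t\cdot,j_t\cdot)$. Hence we may assume that $\kappa=0$. Then
\eqref{energy} shows that $u$ and $w$ are determined by $u(s)$.
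Existence will follow from the next stability result.

\begin{prop}\label{pstab}
Let $\kappa=0$. Suppose that $j$ and $j^1,j^2,\ldots$ satisfy \eqref{H} with a common
constant, that $j^n\to j$ uniformly in $\cl(V,H)$, and that $j^nv\to jv$ in
$H^{1/2}(s,T;H)$ for all $v\in V$. Let $x\in H$, and let $u^n$ be a solution for
$(a,j^n)$ with $u^n(s)=P^n_sx$. Then there is a solution $u$ for $(a,j)$ with
$u(s)=P_sx$. If $x\in H_s$, then $u^n(t)\to u(t)$ for all $t\in[s,T]$.
\end{prop}

\begin{proof}
By \eqref{energy} one has $\|u^n(t)\|\le\|x\|$, and $(w^n)$ is bounded in $L_2$.
By \eqref{apriori} the sequence $(u^n)$ is bounded in $H^{1/2}$. Pass to a subsequence
such that $w^n\to w$ and $u^n\to u$ weakly in these spaces. Then $u=jw$. Since
$\varphi j^nv\to\varphi jv$ strongly in $H^{1/2}$, the function $u$ is a solution.

For every interval $I$ one has $u^n_I\to u_I$ weakly. Letting $I$ shrink to $t$ in
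\eqref{apriori}, we obtain
\[
\lim_{n\to\infty}(u^n(t),j^n_tv)=(u(t),j_tv)\qquad(t\in[s,T],\ v\in V).
\]
For $t=s$ the left hand side is $(x,j_sv)$. Hence $u(s)=P_sx$. For general $t$ it
follows that $(u^n(t),u(t))\to\|u(t)\|^2$, because $u(t)\in H_t$. If $x\in H_s$, then
\eqref{energy} and weak lower semicontinuity give
\[
\limsup_{n\to\infty}\|u^n(t)\|^2\le\|x\|^2-2\int_s^t\RRe a_r(w(r))\,dr=\|u(t)\|^2 .
\]
So $u^n(t)\to u(t)$. By uniqueness the whole sequence converges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Let $\kappa=0$, and extend $j$ to $\Ri$ as in the proof of Corollary~\ref{cint}.

\step1 We prove existence. Let $(\rho_n)$ be a sequence of non-negative smooth
mollifiers. Define maps from $V$ into $H\oplus V$ by
\[
k^n_tv=((\rho_n*j)(t)v,\ n^{-1}v),\qquad k_tv=(j_tv,0).
\]
By Jensen's inequality the $k^n$ satisfy \eqref{H} uniformly, and they converge to $k$
as required in Proposition~\ref{pstab}. The operator $G(t)=(k^n_t)^*k^n_t$ is smooth
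in $t$ and $G(t)\ge n^{-2}I$. By the contraction principle on short intervals, the
ordinary differential equation
\[
Gw'+(k^n)^*(k^n)'w+\ca w=0,\qquad w(s)=G(s)^{-1}(k^n_s)^*(x,0)
\]
has a solution $w\in H^1(s,T;V)$. Then $k^nw$ is a solution for $(a,k^n)$, and its
value at $s$ is the orthogonal projection of $(x,0)$ onto $k^n_s(V)$.
Proposition~\ref{pstab} gives a solution $(u,0)$ for $(a,k)$ with $u(s)=P_sx$.

\step2 The operators $U(t,s)$ are contractions by \eqref{energy}. The restriction of
a solution to $[r,T]$ is a solution and $u(r)\in H_r$. So uniqueness gives
$U(t,r)U(r,s)=U(t,s)$.

\step3 Suppose that the ranges are dense. Reflect the data at $T$ and solve on
$[s,2T]$. Then the constant in \eqref{apriori} is uniform for $s\in[0,T]$. Apply
\eqref{apriori} at both endpoints of $I=[s,r]$, and use \eqref{hold}. This gives
\[
|(U(r,s)x,j_rv)-(x,j_sv)|\le C(r-s)^{1/2}\|x\|\,\|v\| .
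\]
So if $s_n\le r_n$ have a common limit, then $U(r_n,s_n)x\to x$ weakly, and therefore in
norm. This is continuity on the diagonal. If $(t_n,s_n)\to(t,s)$ with $t>s$, then for
large $n$
\[
\|U(t_n,s_n)x-U(t_n,s)x\|\le\|U(s\vee s_n,s\wedge s_n)x-x\| ,
\]
which tends to zero, and $U(t_n,s)x\to U(t,s)x$.
\end{proof}

We next show that $U$ depends only on the operators $A_t$ associated with
$(a_t,j_t)$. Suppose that $V$ is separable and the ranges are dense. Let $b_t$ be the
closed sectorial form of $A_t$, and put
$V(a_t)=\{w\in V:a_t(w,v)=0\mbox{ for all }v\in\ker j_t\}$. By \cite{AE} Theorem~2.5 one
has $V=V(a_t)\oplus\ker j_t$, $D(b_t)=j_t(V)$ and
\begin{equation}\label{bt}
b_t(j_tw,j_tz)=a_t(w,z)\qquad(w\in V(a_t),\ z\in V).
\end{equation}
Set $\|y\|_{b_t}^2=\RRe b_t(y)+\kappa\|y\|^2$. Call $g\in H^{1/2}(s,T;H)$
{\bf admissible} if $g(t)\in D(b_t)$ a.e.\ and $t\mapsto\|g(t)\|_{b_t}$ has a majorant in
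$L_2$.

\begin{prop}\label{pintr}
A function $u$ is a solution if and only if it is admissible and
\begin{equation}\label{intr}
\langle u',g\rangle+\int_s^Tb_t(u(t),g(t))\,dt=0
\end{equation}
for all admissible $g$ with compact support in $(s,T)$.
\end{prop}

\begin{proof}
Let $\kappa=0$. If $w\in V(a_t)$ and $j_tw=j_tz=y$, then
$\mu\|w\|^2\le\RRe b_t(y)\le M\|w\|\,\|z\|$ by \eqref{bt}. So $\|y\|_{b_t}$ is uniformly
equivalent to the least norm of a preimage of $y$. The preimage of least norm is
$\lim_{\varepsilon\downarrow0}j_t^*(\varepsilon+j_tj_t^*)^{-1}y$. Hence $g\in H^{1/2}$ is
admissible if and only if $g=jz$ for some $z\in L_2(s,T;V)$.

The orthogonal projection $\Pi_t$ onto $\ker j_t$ is the strong limit of
$\varepsilon(\varepsilon+j_t^*j_t)^{-1}$, so it is strongly measurable in $t$. Let $u=jw$ be
a solution. By Corollary~\ref{cint} we may test with $z=\varphi\,\Pi v$, for which
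$jz=0$. Letting $v$ run through a countable dense set gives $w(t)\in V(a_t)$ a.e.
Now \eqref{intr} follows from \eqref{bt} and Corollary~\ref{cint}.

Conversely, let $u$ be admissible and satisfy \eqref{intr}. Apply the Lax--Milgram
theorem on $\{z\in L_2(s,T;V):jz=0\}$. It gives a preimage $w$ of $u$ such that $\ca w$
is orthogonal to this space. Again $w(t)\in V(a_t)$ a.e., and $g=\varphi\,jv$ gives
\eqref{sol}.
\end{proof}

\begin{cor}\label{cinv}
In the setting of Proposition~\ref{pintr}, let every $a_t$ be accretive. If a non-empty
closed convex set $C\subset H$ is invariant under the semigroup generated by $-A_t$
for every $t$, then it is invariant under $U$.
\end{cor}

\begin{proof}
Let $P$ be the nearest point projection onto $C$. By \cite{Ouh} Theorem~2.2 one has
$Py\in D(b_t)$ and $\RRe b_t(Py,y-Py)\ge0$ for all $y\in D(b_t)$. Hence
$\RRe b_t(y,y-Py)\ge0$ and $\|Py\|_{b_t}\le C_1(\|y\|_{b_t}+\|Py\|)$, uniformly in $t$.
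As $P$ is Lipschitz, $Pu$ is admissible for every solution $u$. For real
$\varphi\in C_c^\infty(s,T)$ one has
\[
2\RRe\langle u',\varphi(u-Pu)\rangle=-\int\varphi'\,\dist(u,C)^2 .
\]
This is clear for smooth $u$. It extends to $H^{1/2}$, since $u_n\to u$ in $H^{1/2}$
implies $Pu_n\to Pu$ weakly in $H^{1/2}$. By \eqref{intr} the left hand side is
non-positive if $\varphi\ge0$. So $\dist(u,C)$ is non-increasing.
\end{proof}

The same decomposition of $j$ gives the autonomous theorem.

\begin{proof}[Proof of Theorem~\ref{t2}]
Adding $\kappa(j\cdot,j\cdot)$ to $a$, we may assume that $\kappa=0$.
Put $j_t=e^{itL}je^{-it\Lambda}$ and define $d_k$ as in Lemma~\ref{lcomm}. Set
$D_k=d_k(0)$. By \eqref{dk}, \eqref{inter} and \eqref{D} one has
\[
\sum_{k\ge1}2^k\|D_k\|^2\lesssim\int\frac{\|j_h-j\|^2}{h^2}\,dh<\infty,
\]
and $j=\sum D_k$. Moreover, $e^{itL}D_kv=d_k(t)e^{it\Lambda}v$. So if $v$ has
$\Lambda$-spectrum in a closed set $E$, then $D_kv$ has $L$-spectrum in
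$E+[-2^{k+1},2^{k+1}]$.

The estimate \eqref{sum} remains valid with the spectral resolution of $L$ in place of
the Fourier transform. It has two consequences. First, every $v$ with bounded
$\Lambda$-spectrum belongs to $X$. So $j(X)$ is dense in $H$. Secondly,
$\sgn(L)D_k-D_k\sgn(\Lambda)$ vanishes on the spectral subspace of $\Lambda$ for
$\{|\lambda|\ge2^{k+2}\}$, and its values have $L$-spectrum in $[-2^{k+3},2^{k+3}]$.
Therefore
\[
R=\sgn(L)j-j\sgn(\Lambda)
\]
is bounded from $V$ into $D(|L|^{1/2})$.

Write $[x]=\||L|^{1/2}x\|$, and give $X$ the Hilbert norm $(\|w\|^2+[jw]^2)^{1/2}$. Then
$c$ is continuous on $X$. Let $S=i\sgn(\Lambda)$. Since $jS=i\sgn(L)j-iR$, the operator
$S$ is bounded on $X$, and there is a $C$ such that
\[
\RRe c(w,w+\delta Sw)\ge(\mu-\delta M)\|w\|^2+\delta[jw]^2-\delta C[jw]\,\|w\|
\]
for all $\delta>0$, where $M$ is a bound for $a$. For small $\delta$ the right hand side is
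coercive on $X$ and $I+\delta S$ is invertible on $X$. By the Lax--Milgram theorem,
for every $f\in H$ there is a $w\in X$ with $c(w,v)=(f,jv)$ for all $v\in X$.

For any such pair, $\RRe(f,jw)=\RRe a(w)\ge\mu\|w\|^2$. If $jw=0$, then $w=0$, and $f=0$
by the density of $j(X)$. So $A$ is a well-defined accretive operator. The argument
above, applied to $a+(j\cdot,j\cdot)$, shows that $I+A$ is surjective.
\end{proof}

\section{Generation in the incomplete case}\label{s4}

Let $D$ be a complex vector space. For $t\in[0,T]$ let $j_t\colon D\to H$ be linear and
let $a_t$ be a sesquilinear form on $D$, with $t\mapsto a_t(w,v)$ measurable. Suppose
there are $\gamma\in\Ri$ and $\theta\in[0,\frac\pi2)$ such that
$a_t(v)-\gamma\|j_tv\|^2$ always lies in the closed sector $\Sigma_\theta$ of semi-angle
$\theta$. Suppose that the seminorms
\[
\|v\|_t=\big(\RRe a_t(v)+(1-\gamma)\|j_tv\|^2\big)^{1/2}
\]
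are equivalent, uniformly in $t$. Give $D$ the seminorm $\|\cdot\|_0$. Finally, suppose
that $j$ is continuous in the corresponding operator norm and satisfies \eqref{H}
for $D$-valued step functions. No closability is assumed.

We now call $u\in H^{1/2}(s,T;H)$ a solution if there are $D$-valued step functions
$w_1,w_2,\ldots$ such that
\begin{itemize}
\item[(I)] $jw_n\to u$ in $L_2(s,T;H)$,
\item[(II)] $\sup_n\int_s^T\RRe a_t(w_n(t))\,dt<\infty$, and
\item[(III)] $\lim_n\int_s^T\varphi(t)\,a_t(w_n(t),v)\,dt=-\langle u',\varphi\,jv\rangle$
for all $v\in D$ and all real $\varphi\in C_c^\infty(s,T)$.
\end{itemize}

\begin{thm}\label{t4}
Every solution is continuous. For all $s\in[0,T)$ and $x\in H$ there is exactly one
solution with $u(s)=P_sx$. If every $j_t(D)$ is dense in $H$, then the solutions define
a strongly continuous evolution family $U$. If in addition $(a_t,j_t)=(a,j)$ is
constant, then $U(t,s)=e^{-(t-s)A}$, where $A$ is the operator associated with $(a,j)$
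in \cite{AE} Theorem~{\rm3.2}.
\end{thm}

\begin{proof}
Let $V$ be the Hausdorff completion of $(D,\|\cdot\|_0)$. Sectoriality gives
$|a_t(w,v)|\le(1+\tan\theta+|\gamma|)\|w\|_t\|v\|_t$. So $a_t$ and $j_t$ extend to $V$. The
extensions satisfy \eqref{ell}, and they satisfy \eqref{H} by Fatou's lemma.

A sequence with (I) and (II) is bounded in $L_2(s,T;V)$. If (III) holds, then a weak
limit point $w$ satisfies $jw=u$ and \eqref{sol} for all $v\in D$. Then \eqref{sol} holds
for all $v\in V$, since $v\mapsto jv$ is bounded from $V$ into $H^{1/2}$. Conversely,
every $w\in L_2(s,T;V)$ is a limit of $D$-valued step functions. So the two notions of
solution agree, and Theorem~\ref{t1} applies.

For constant data, \eqref{sol} gives $a(\int_s^tw,v)=(x-u(t),jv)$ for all $v\in V$. By
\cite{AE} Proposition~3.3 the operator $A$ is the one associated with the completed
pair. Hence $\int_s^tu\in D(A)$ and $A\int_s^tu=x-u(t)$. So $u$ is the mild solution
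$e^{-(t-s)A}x$.
\end{proof}

In the same way Theorem~\ref{t2} applies to a non-closable sectorial form, with $V$
the completion of its domain.

\section{Optimality}\label{s5}

We first realize a given modulus by a lacunary series.

\begin{lemma}\label{llac}
If the modulus $\omega$ does not satisfy \eqref{D}, then there are $\theta_k\ge0$ such
that
\[
\sum_{k\ge1}2^k\theta_k^2=\infty\quad\mbox{and}\quad
\sum_{k\ge1}\theta_k^2\,|e^{i2^kh}-1|^2\le\omega(h)^2\quad(0\le h\le T).
\]
\end{lemma}

\begin{proof}
Extend $\omega$ by a constant beyond $T$ and put $g_0(x)=\omega(\sqrt x)^2$. Then $g_0$ is
non-decreasing and $g_0(x)/x$ is non-increasing. So $g(x)=\inf_{y>0}(1+x/y)g_0(y)$ is
concave and $g_0\le g\le2g_0$. Let $g_1$ be the piecewise linear interpolant of $g$ on
$[0,1]$ with nodes $4^{-k}$. Then $g_1\le g\le4g_1$. If $\sigma_k$ is the slope of $g_1$ on
$[4^{-k-1},4^{-k}]$, then $0\le\sigma_0\le\sigma_1\le\ldots$ and
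\[
g_1(x)=\sigma_0x+\sum_{k\ge1}(\sigma_k-\sigma_{k-1})\min(x,4^{-k}).
\]
Set $\theta_k^2=\frac18\,4^{-k}(\sigma_k-\sigma_{k-1})$. Since
$|e^{i2^kh}-1|^2\le4\min(1,4^kh^2)$, the second sum in the lemma is at most
$\frac12g_1(\min(h^2,1))\le\omega(h)^2$. Moreover,
\[
\int_0^1\frac{\omega(h)^2}{h^2}\,dh\le4\int_0^1\frac{g_1(h^2)}{h^2}\,dh
\le4\sigma_0+64\sum_{k\ge1}2^k\theta_k^2 ,
\]
so the first sum diverges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}]
Assume (i). Then (ii) and (iv) are Theorems~\ref{t1} and \ref{t2}. In (iii) one has
$j^nv\to jv$ in $H^{1/2}$ by dominated convergence in the double integral. So
Proposition~\ref{pstab} applies.

Now suppose that (i) fails, and let $(\theta_k)$ be as in Lemma~\ref{llac}. Take
$V=H=\ell_2(\Ni_0)$ and $a_t(w,v)=(w,v)$. For a sequence $\vartheta$ with
$0\le\vartheta_k\le\theta_k$ define
\[
j^\vartheta_tw=w_0\Big(e_0+\sum_{k\ge1}\vartheta_ke^{i2^kt}e_k\Big)+\sum_{k\ge1}2^{-k}w_ke_k .
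\]
Each $j_t^\vartheta$ is injective with dense range, and $j^\vartheta$ has modulus $\omega$.

\step1 Statement (ii) fails. Let $u=j^\theta w\in H^{1/2}(0,T;H)$ with $w\in L_2$. Let
$\varphi\in C_c^\infty(0,T)$ and $f=\varphi u_0$. Then
$\theta_ke^{i2^kt}f=\varphi u_k-2^{-k}\varphi w_k$. Fix $R>0$, and compare Fourier transforms
on $|\tau-2^k|\le R$. If $2^k\ge2R$, this gives
\[
2^k\theta_k^2\int_{-R}^R|\hat f|^2\le4[\varphi u_k]^2+2\|\varphi w_k\|_2^2 .
\]
The right hand side is summable over $k$. Hence $f=0$. So $u_0=0$ a.e., and no
continuous solution starts at $e_0$.

\step2 Statement (iv) fails. Let $j=j^\theta_0$, and let $L=\Lambda$ be the diagonal
operator with entries $0,2,4,8,\ldots$. Then $e^{itL}je^{-it\Lambda}=j^\theta_t$, so
\eqref{inter} holds. But $\sum2^k|\theta_kw_0+2^{-k}w_k|^2<\infty$ only if $w_0=0$. So
$j(X)$ is orthogonal to $e_0$, and there is no generator with domain in $j(X)$.

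\step3 Statement (iii) fails. Fix $b>0$. For each $n$ choose a sequence
$\vartheta=\vartheta^{(n)}$ as above, with finite support in $\{k\ge n\}$ and
$\sum2^k\vartheta_k^2=b$. Then $j^n=j^\vartheta$ is a trigonometric polynomial in $t$. It
converges uniformly to the constant map $j$ given by the zero sequence, since
$\|j^n_t-j\|^2\le2^{-n}b$. For this constant map $U(t,0)e_0=e^{-t}e_0$.

Let $u=U^n(\cdot,0)e_0$ and $y_k=e^{-i2^kt}u_k$. Equation \eqref{sol} reduces to the finite
system
\[
y_k'+i2^ky_k=-4^k(y_k-\vartheta_ku_0),\qquad
u_0'+u_0+\sum_k\vartheta_k(y_k'+i2^ky_k)=0,
\]
with $u_0(0)=1$ and $y_k(0)=0$. Its solution exists on $[0,\infty)$, and $|u_0|\le1$ by
\eqref{energy}. For $z>0$ the Laplace transform of $u_0$ is
\[
\Big(z+1+\sum_k\vartheta_k^2\,\frac{z+i2^k}{1+4^{-k}(z+i2^k)}\Big)^{-1}.
\]
For fixed $z$ the fraction equals $i2^k(1+O(2^{-k}))$. So the Laplace transform tends to
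$(z+1+ib)^{-1}$ as $n\to\infty$. Therefore $u_0\to e^{-(1+ib)t}$ weakly$^*$ in
$L_\infty(0,\infty)$. By dominated convergence, this excludes even weak convergence of
$U^n(t,0)e_0$ to $e^{-t}e_0$ for all $t\in[0,T]$.
\end{proof}

\section{Applications}\label{s6}

\subsection{A condition on resolvents}\label{sres}

Here it is essential that $j_t$ may have a kernel, and that \eqref{H} is weaker
than~\eqref{D}. Let $H$ be separable and let $B_t\ge I$ be self-adjoint operators in $H$.
Let $b_t$ be forms with domain $D(B_t^{1/2})$ such that
$\RRe b_t(x)+\kappa\|x\|^2\ge\mu\|B_t^{1/2}x\|^2$. Suppose that the forms
$b_t(B_t^{-1/2}\cdot,B_t^{-1/2}\cdot)$ on $H$ are uniformly bounded and measurable in $t$.

\begin{prop}\label{pres}
Let $\Theta\colon[0,\infty)\to[0,1]$ be non-decreasing with
$\int_0^\infty\Theta(h)h^{-3/2}\,dh<\infty$. Suppose that
\[
\|(I+\varepsilon B_t)^{-1}-(I+\varepsilon B_r)^{-1}\|\le\Theta(|t-r|/\varepsilon)
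\]
for all $t,r\in[0,T]$ and $\varepsilon\in(0,1]$. Then every admissible $u$ satisfying
\eqref{intr} is continuous, there is exactly one for each initial value, and these
functions define a strongly continuous evolution family.
\end{prop}

\begin{proof}
Let $V=\ell_2(\Ni_0;H)$ and $j_tv=\sum_k2^{-k/2}(I+2^{-k}B_t)^{-1}v_k$. For $\lambda\ge1$ the
sum $\sum_k2^{-k}\lambda(1+2^{-k}\lambda)^{-2}$ lies between two positive constants. So
$B_t^{1/2}j_t$ maps $V$ onto $H$, and uniformly in $t$ it is bounded, and bounded below on
$(\ker j_t)^\perp$. With $\Pi_t$ the projection onto $\ker j_t$, the forms
\[
a_t(w,v)=b_t(j_tw,j_tv)+(\Pi_tw,v)
\]
satisfy \eqref{ell}. They are measurable, since $B_t^{1/2}(I+2^{-k}B_t)^{-1}$ is a
continuous function of $(I+B_t)^{-1}$. The closed form of $(a_t,j_t)$ is $b_t$.

The map $j$ is norm continuous, since
$\|j_t-j_r\|^2\le\sum2^{-k}\Theta(2^k|t-r|)^2$. Put $f(h)=h^{-1/2}\Theta(h)$. By Minkowski's
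inequality the left hand side of \eqref{H} is at most
\[
2\int_0^\infty\Big(\sum_kf(2^kh)\|w_k\|_2\Big)^2\frac{dh}h
\le2\Big(\sup_{h>0}\sum_kf(2^kh)\Big)\Big(\int_0^\infty f(h)\,\frac{dh}h\Big)\|w\|_2^2 .
\]
The integral is finite by assumption, and it dominates a multiple of the supremum
since $\Theta$ is monotone. Now apply Theorem~\ref{t1} and Proposition~\ref{pintr}.
\end{proof}

By the resolvent identity the hypothesis holds, with $\Theta(h)=\min(1,Ch)$, whenever
$t\mapsto B_t^{-1}$ is Lipschitz.

\subsection{Moving mixed boundary conditions}

Let $\Omega\subset\Ri^d$ be a bounded Lipschitz domain. For a closed set
$\Gamma\subset\partial\Omega$ let $H^1_\Gamma$ be the closure in $H^1(\Omega)$ of the Lipschitz
functions which vanish on $\Gamma$. Let $\Psi_t$ be bi-Lipschitz maps of $\overline\Omega$
onto itself, with uniform constants. Suppose that
$\|\Psi_t-\Psi_r\|_\infty\le\omega(|t-r|)$, where $\omega$ satisfies \eqref{D}. Put
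$\Gamma_t=\Psi_t^{-1}(\Gamma)$. Let $C(t,x)$ be a bounded, measurable, uniformly elliptic
complex matrix.

Take $V=H^1_\Gamma$, $H=L_2(\Omega)$, $j_tv=v\circ\Psi_t$ and
\[
a_t(w,v)=\int_\Omega C(t,\cdot)\nabla(j_tw)\cdot\overline{\nabla(j_tv)} .
\]
Then $j_t(V)=H^1_{\Gamma_t}$ and \eqref{ell} holds. Extend $v$ to $H^1(\Ri^d)$, and let $g$
be the maximal function of $|\nabla v|$. Then $|v(x)-v(y)|\le c_d|x-y|(g(x)+g(y))$ for
$x,y$ outside a null set \cite{Haj}. Hence $j$ has a multiple of $\omega$ as modulus.

So $\partial_tu=\divv(C\nabla u)$, with Dirichlet conditions on $\Gamma_t$ and Neumann
conditions on the rest of the boundary, is governed by a strongly continuous
evolution family on $L_2(\Omega)$. The interface between the two conditions need not
have a velocity at any time. If $C$ is real, then the family is positive and
$L_\infty$-contractive by Corollary~\ref{cinv}.

\subsection{Degenerate operators and multiplicative perturbations}

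Let $\Omega\subset\Ri^d$ be open. Let $C(t,x)$ be a measurable matrix which is locally
integrable in $x$ for each $t$. Suppose that, for all $t,r,x,\xi$,
\[
C(t,x)\xi\cdot\overline\xi\in\Sigma_\theta\quad\mbox{and}\quad
\RRe C(t,x)\xi\cdot\overline\xi\le M\RRe C(r,x)\xi\cdot\overline\xi .
\]
Let $p\colon[0,T]\to L_\infty(\Omega,\Ri)$ be bounded below by a positive constant and have
a modulus satisfying \eqref{D}. Take $D=C_c^\infty(\Omega)$, $j_tv=v/p(t)$ and
$a_t(w,v)=\int C(t,\cdot)\nabla w\cdot\overline{\nabla v}$. These forms need not be
closable. Theorem~\ref{t4} gives a strongly continuous evolution family on
$L_2(\Omega)$ for $\partial_tu=p\divv(C\nabla(pu))$.

The weight may also vanish. Let $\Omega$ be bounded and $d\ge3$, and let
$q\colon[0,T]\to L_d(\Omega,\Ri)$ have a modulus satisfying \eqref{D}. By the Sobolev
embedding, Theorem~\ref{t1} applies with $V=H^1_0(\Omega)$ and $j_tv=q(t)v$. It gives
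existence and uniqueness for $q\,\partial_t(qw)=\Delta w$. This equation is elliptic on the
moving set $\{q(t)=0\}$ and parabolic elsewhere.

\end{document}
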